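# A short proof of the main theorem of Morse theory on singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkin proved that, for suitable analytic functions on singular spaces, passing a critical value changes the equivariant homotopy type of a sublevel set by attaching the unstable set. We prove this with one lemma and one explicit homotopy, under a weaker hypothesis. We also give a direct proof of the application to the norm-square of a moment map on an affine variety, using neither stratifications nor invariant manifold theorems. Apart from textbook material, the only input is the Łojasiewicz gradient inequality.

## 1. Introduction

### The theorems

Let $M$ be a Riemannian manifold, $f:M\to\mathbb R$ a smooth function, and $\phi_t$ the local flow of $-\nabla f$. Let $Z\subset M$ be closed and invariant under the flow, and put $Z_a=Z\cap\{f\le a\}$. A *critical value* is the value of $f$ at a critical point lying in $Z$. Other values are *regular*.

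For a critical value $c$, let $C$ be the set of critical points in $Z\cap f^{-1}(c)$. Let $W$ (respectively $W^+$) be the set of points of $Z$ whose trajectory converges to a point of $C$ as $t\to-\infty$ (respectively $t\to+\infty$). Let $W_p\subset W$ be the set of points with backward limit $p\in C$. For a level $a<c$ such that $[a,c)$ contains no critical value, put
$$L=Z\cap f^{-1}(a),\qquad S=W\cap L .$$

Wilkin's conditions [W1] are the following.

1. The critical values are isolated.
2. Let $a<b$ be regular values and let $x\in Z$ satisfy $a<f(x)<b$. In each time direction, the trajectory of $x$ either reaches one of the levels $a,b$ or converges to a point of $f^{-1}((a,b))$.
3. $M$ and $f$ are real analytic.
4. For every non-minimal $p\in C$, every level $a$ as above and every neighbourhood $U$ of $W_p\cap L$ in $L$, all points of $Z\setminus W^+$ sufficiently near $p$ flow into $U$.
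5. For each $c$ there are a level $a$ as above, an open neighbourhood $E$ of $S$ in $L$, and a strong deformation retraction $r:E\times[0,1]\to E$ onto $S$, such that the sets $E_s=r(E,s)$ satisfy:
   - (a) $E_s$ is open in $L$ for $s<1$;
   - (b) $\overline{E_t}\subset E_s$ for $t>s$;
   - (c) $E_s=\bigcup_{t>s}E_t$ and $\overline{E_s}=\bigcap_{t<s}E_t$ for $0<s<1$.

Let a group $K$, possibly trivial, act on $Z$ by homeomorphisms that preserve $f$ and commute with the flow. Commutation with the flow is also used in [W1], and is automatic when $K$ acts on $M$ by isometries preserving $f$. We take $r$ in (5) to be equivariant.

We need only the following consequence of (5).

> **(N)** For each $c$ there is a level $a$ as above with:
> - an invariant open neighbourhood $E$ of $S$ in $L$;
> - an equivariant homotopy $r:E\times[0,1]\to L$, stationary on $S$, from the inclusion to a map into $S$;
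> - an invariant continuous function $\sigma:L\to[0,1]$ with $\sigma|_S=1$ and $\operatorname{supp}\sigma\subset E$.

To see that (5) implies (N), take Urysohn's function
$$\sigma(x)=\sup\big(\{0\}\cup\{s\in(0,1):x\in E_{(1+s)/2}\}\big).$$
The sets $\{\sigma>u\}$ are open by (5a), and the sets $\{\sigma\ge u\}$ are closed by (5b). Also $\sigma|_S=1$ and $\operatorname{supp}\sigma\subset\overline{E_{1/2}}\subset E$.

**Theorem 1** (contains [W1, Theorem 1.1]). *Assume (1)–(4) and (N), and let $a<b$ be regular values.*

*(a) If $[a,b]$ contains no critical value, then $Z_a$ is an equivariant strong deformation retract of $Z_b$.*

*(b) If $c$ is the only critical value in $[a,b]$, then the inclusion $Z_a\cup W\subset Z_b$ is an equivariant homotopy equivalence.*

**Theorem 2** (cf. [W1, Theorem 1.2]). *Let $V$ be a finite-dimensional representation of a connected complex reductive group $G$, with a Hermitian product invariant under a maximal compact subgroup $K$. Let $\mu$ be a moment map for $K$, let $f=|\mu|^2$, and let $Z\subset V$ be a closed $G$-invariant subvariety. Then (1)–(4) and (N) hold. Hence (a) and (b) hold $K$-equivariantly.*

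### Previous work

Both conclusions are due to Wilkin [W1], extending Kirwan's theory on manifolds [Ki]. The simplest previous proof I know is that of [W1], shortened by Wilkin's later result [W2] that (1)–(3) imply (4) when $Z$ is locally compact. Related work of Feehan [Fe] on $\mathbb C^*$-actions, and of Kirwan and Nanda [KN] on isolating blocks in compact manifolds, addresses different questions.

The proof of (b) in [W1] composes three deformations. The first flows down to the critical level. The second uses a modified height function and Ważewski's theorem to reach an auxiliary neighbourhood of $W$. The third collapses that neighbourhood using three piecewise-defined functions. One of these is discontinuous, so continuity must be checked separately along $S$ and along $C$.

For moment maps, [W1] also uses the Kirwan–Hoskins description of the Morse strata, Hubbard's analytic parametrisation of unstable manifolds, and Hartogs' theorem. It then applies the equivariant Whitney stratifications and control data of Pflaum and Wilkin [PW].

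### What is new

- The second and third deformations are replaced by the single formula (3.1). Off $C$ it is a composition of continuous maps, and one paragraph proves continuity at $C$. Sections 2 and 3 contain the whole proof of Theorem 1.
- Condition (5) is weakened to (N).
- For moment maps, all the machinery just listed is replaced by three short computations with weights and one use of the implicit function theorem. This gives an invariant analytic equation for $S$, and (N) then follows from the same lemma that proves Theorem 1.

Theorem 1.2 of [W1] also records (5) itself as an intermediate step. Our proof bypasses that step. If wanted, it follows from Proposition 6 below and [PW], as in [W1].

## 2. Sliding along trajectories

As in [W1], analyticity is used in Theorem 1 only through the **Łojasiewicz inequality** [BM, Proposition 6.8]: for every $p\in M$ there are $\kappa>0$ and $\theta\in(0,1)$ such that
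$$|\nabla f|\ge\kappa\,|f-f(p)|^{1-\theta}\quad\text{near }p. \tag{2.1}$$
This holds for every analytic function in finite dimensions. Sections 2 and 3 use no local compactness, so they also apply on Hilbert manifolds whenever (2.1) holds.

The *completed trajectory* of $x$ is its trajectory together with its limits as $t\to\pm\infty$, when these exist. Such limits are critical points. The function $f$ is injective on a completed trajectory. Write
$$\Phi(x,\ell)=\text{the point at level $\ell$ on the completed trajectory of $x$},$$
whenever there is one. The map $\Phi$ preserves $Z$ and is equivariant there.

The next lemma is Łojasiewicz's length argument [Ło]; see also [Le].

**Lemma 3.** *(i) For every neighbourhood $O$ of a point $p$ there are $\eta>0$ and an open neighbourhood $O'\subset\{|f-f(p)|<\eta\}$ of $p$ with the following property. If a completed trajectory meets $O'$, then all its points with $|f-f(p)|<\eta$ lie in $O$.*

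*(ii) $\Phi$ is continuous on its domain.*

*Proof.* (i) Choose a ball $B(p,3\rho)\subset O$ on which (2.1) holds. A nonconstant arc of a trajectory in this ball, on which $|f-f(p)|<\eta$, has length
$$\int\frac{|df|}{|\nabla f|}\le\int_{-\eta}^{\eta}\frac{du}{\kappa|u|^{1-\theta}}=\frac{2\eta^\theta}{\kappa\theta}.$$
Choose $\eta$ to make this less than $\rho$, and put $O'=B(p,\rho)\cap\{|f-f(p)|<\eta\}$. If a completed trajectory meets $O'$, so does the trajectory itself. From there, in either time direction, it cannot leave $B(p,2\rho)$ while $|f-f(p)|<\eta$. Since $f$ is monotone along it and $\overline{B(p,2\rho)}\subset O$, the claim follows.

(ii) Apply (i) at $p=\Phi(x,\ell)$. Some $\phi_t(x)$ lies in $O'$, hence so does $\phi_t(x')$ for $x'$ near $x$. For such $x'$ and $|\ell'-\ell|<\eta$, we get $\Phi(x',\ell')\in O$ whenever it is defined. ∎

## 3. Proof of Theorem 1

Put $m=a$ in case (a) and $m=c$ in case (b). By (2), the map
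$$(y,t)\longmapsto\Phi\big(y,\ f(y)-t\max\{f(y)-m,0\}\big)$$
is defined on $Z_b\times[0,1]$. By Lemma 3 it is an equivariant strong deformation retraction onto $Z_m$. This proves (a), and reduces (b) to the inclusion $Z_a\cup W\subset Z_c$.

By (2) and Lemma 3, $\Phi$ gives equivariant homeomorphisms between the pairs $(L,S)$ at the different levels allowed in (N). So (N) holds at our level $a$. Rescale $f$ so that $a=0$ and $c=1$, and put $X=Z\cap f^{-1}([0,1])$. By (2), $\Phi$ is defined on $L\times[0,1]$, and every point of $X\setminus C$ flows to $L$ in finite time.

**The homotopy.** For $y\in X\setminus C$ put
$$x=\Phi(y,0),\qquad s=f(y),\qquad u=2s\,\sigma(x),$$
so that $y=\Phi(x,s)$. Define
$$\boxed{\,H_t(y)=\Phi\Big(r\big(x,\ t\min\{u,1\}\big),\ \ (1-t)s+t\max\{u-1,0\}\Big)\,}\tag{3.1}$$
where $r(x,0)$ means $x$ when $x\notin E$. For $y\in C$ put $H_t(y)=y$.

The maps $H_t:X\to X$ are equivariant, and they have three further properties.

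- $H_0$ is the identity, and every $H_t$ fixes $L$ pointwise, since $s=u=0$ there.
- $H_t$ preserves $W\cap X$, since $r$ is stationary on $S$.
- $H_1(X)\subset L\cup W$. Indeed, take $t=1$. If $u\le1$, the second argument of $\Phi$ is $0$. If $u\ge1$, the first argument lies in $S$.

Extend $H_t$ by the identity on $Z_a$. Then $H_t$ preserves $Z_a\cup W$, and $H_1$ maps $Z_c$ into that set. So $H_1$ is an equivariant homotopy inverse of the inclusion, provided $H$ is continuous.

**Continuity.** Off the closed set $C$, continuity follows from Lemma 3(ii) and $\operatorname{supp}\sigma\subset E$.

Let $p\in C$, let $O$ be a neighbourhood of $p$, and take $O'$ and $\eta$ from Lemma 3(i). We show that $H_t(y)\in O$ for all $t$ and all $y\in X$ near $p$. Only points $y\notin C$ need attention, and these are not in $W^+$. If $p$ is minimal there are no such points near $p$, because nearby points of $X$ are also local minima of $f|_Z$. Otherwise consider
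$$U=\{x\in E:\ \sigma(x)>1-\eta/4\ \text{ and }\ \Phi(r(x,\tau),1)\in O'\text{ for all }\tau\in[0,1]\}.$$
This set contains $W_p\cap L$, and it is open in $L$ because $[0,1]$ is compact. By (4), for $y$ near $p$ we have $x\in U$ and $s>1-\eta/4$. Then $u-1>1-\eta$. So in (3.1) the level lies in $(1-\eta,1]$, and the completed trajectory of the first argument meets $O'$. Lemma 3(i) gives $H_t(y)\in O$. ∎

**Remark.** Suppose $K$ acts by isometries, for example trivially.

*The function $\sigma$ in (N) then exists automatically.* The set $S=\{x\in L:\Phi(x,c)\in C\}$ is closed. Let $d_1$ and $d_2$ be the distances to $S$ and to $L\setminus E$, truncated at $1$, and take
$$\sigma=\max\Big\{0,\frac{d_2-d_1}{d_2+d_1}\Big\}.\tag{3.2}$$

*Moreover, $Z_a\cup W$ is a strong deformation retract of $Z_b$.* With this $\sigma$, put $e=2-2\sigma(x)$, which vanishes exactly for $x\in S$. Let $\lambda$ be $2s/e-1$ truncated to $[0,1]$, with $\lambda=1$ if $e=0$. Replace (3.1) by
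$$\Phi\big(r(x,t\lambda),\ s-t\min\{s,e\}\big).$$
This homotopy fixes $L\cup(W\cap X)$ and ends in it. It is continuous off $C$ because $\lambda$ is discontinuous only where $r(x,\cdot)$ is constant. At $C$ the proof above applies. Both formulas are variants of the classical deformation of the cylinder of a cofibration [St].

## 4. Proof of Theorem 2

### 4.1. Consequences of Lemma 3 in finite dimensions

Parts (i) and (iii) of the next lemma go back to Łojasiewicz. Part (ii) and its argument are from [W2].

**Lemma 4.** *Let $M$ be finite-dimensional and $f$ analytic.*

*(i) A half-trajectory contained in a compact set converges.*

*(ii) Conditions (1)–(3) imply (4).*

*(iii) Let $h\ge0$ be a $K$-invariant analytic function on an invariant open subset of $V$. Then $h^{-1}(0)$ is an equivariant retract of an invariant open neighbourhood.*

*Proof.* (i) The half-trajectory exists for infinite time and has an accumulation point $p$. Along it $f$ tends monotonically to $f(p)$. By Lemma 3(i) it converges to $p$.

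(ii) Let $y_n\to p\in C$ with $y_n\in Z\setminus W^+$. By (1) and (2), for large $n$ the point $y_n$ flows to some $x_n\in L$. It suffices to find a subsequence of $(x_n)$ converging to a point of $W_p$.

Apply Lemma 3(i) with $O$ compact, and fix $\ell\in[a,c)$ with $c-\ell<\eta$. The points $\Phi(y_n,\ell)$ eventually lie in $O\cap Z$, so we may assume that they converge. By Lemma 3(ii), $x_n=\Phi(\Phi(y_n,\ell),a)$ converges to some $x\in L$, and
$$\Phi(x,c)=\lim\Phi(x_n,f(y_n))=\lim y_n=p .$$

(iii) Apply Lemma 3(i) to $h$ at a zero $p$, with $O$ a compact neighbourhood on which (2.1) holds for $h$. Forward trajectories starting in $O'$ stay in $O$. By (i) they converge to critical points of $h$, and these are zeros by (2.1).

So if $\Phi_h$ denotes the sliding map of $h$, then $x\mapsto\Phi_h(x,0)$ is defined on a neighbourhood of $h^{-1}(0)$. It is continuous and equivariant, and it fixes $h^{-1}(0)$. Restrict it to the interior of its domain. ∎

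### 4.2. Computations with weights

Identify $\mathfrak k^*$ with $\mathfrak k$ by the invariant inner product, and write $\langle\,,\rangle$ for all real inner products. For $\xi\in\mathfrak k$, let $A_\xi$ be the Hermitian operator by which $i\xi$ acts on $V$. Up to a sign, which does not affect $f$, we have
$$\langle\mu(x)+\alpha,\xi\rangle=\tfrac12\langle A_\xi x,x\rangle$$
for some central $\alpha\in\mathfrak k$. Thus $f$ is a polynomial, which gives (3). Also $\nabla f(x)=2A_{\mu(x)}x$, so trajectories stay in $G$-orbits and the flow preserves $Z$.

Let $\mathfrak t$ be the Lie algebra of a maximal torus of $K$. It contains $\alpha$, and every element of $\mathfrak k$ is conjugate into it. Decompose $x=\sum x_\chi$ according to the finitely many weights $\chi\in\mathfrak t$. For $\xi\in\mathfrak t$,
$$A_\xi x=\sum\langle\chi,\xi\rangle x_\chi,\qquad 2\langle\mu(x)+\alpha,\xi\rangle=\sum\langle\chi,\xi\rangle|x_\chi|^2.\tag{4.1}$$

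In the next lemma, (i) is Kirwan's observation [Ki] and (ii) is a form of Sjamaar's [Sj, Lemma 4.10]. Part (iii) is all we need of Kirwan's minimal degeneracy.

**Lemma 5.** *(i) The set $\mathcal B=\mathfrak t\cap\{\mu(p):\nabla f(p)=0\}$ is finite.*

*(ii) There is a constant $R$ such that $|y|^2\le R\,(1+|\mu(y)|+|x|^2)$ whenever $y\in Gx$.*

*(iii) There is $\delta>0$ such that, near every critical point $p$,*
$$|\nabla f|^2\ge4\delta\,(f(p)-f).\tag{4.2}$$

*Proof.* (i) Let $p$ be critical, with $\beta=\mu(p)\in\mathfrak t$. By (4.1), $\beta+\alpha$ lies in the span of the weights with $p_\chi\neq0$. Since $A_\beta p=0$, the vector $\beta$ is orthogonal to this span. So the span determines $\beta$, and there are finitely many such spans. We also obtain $\langle\beta+\alpha,\beta\rangle=0$.

(ii) Since $G=K\exp(i\mathfrak t)K$, we may assume that $y_\chi=e^{\langle\chi,\xi\rangle}x_\chi$ with $\xi\in\mathfrak t$. Let $P=\{\chi:\langle\chi,\xi\rangle>0\}$. Only finitely many sets $P$ arise. For each, fix once and for all $\xi_P\in\mathfrak t$ with $\langle\chi,\xi_P\rangle\ge1$ on $P$. By (4.1),
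$$\sum_{\chi\in P}|y_\chi|^2\le2\langle\mu(y)+\alpha,\xi_P\rangle-\sum_{\chi\notin P}\langle\chi,\xi_P\rangle|y_\chi|^2 .$$
Since $|y_\chi|\le|x_\chi|$ for $\chi\notin P$, the bound follows.

(iii) Choose $\delta>0$ so that $4\delta$ is at most every nonzero $|\langle\chi,\beta\rangle|$ with $\beta\in\mathcal B$. Suppose (4.2) fails along a sequence $x_n\to p$. Apply elements of the compact group $K$ and pass to a subsequence, moving $p$ within its $K$-orbit. We may then assume that $\mu(x_n)\in\mathfrak t$, so that $\beta=\mu(p)\in\mathcal B$.

For large $n$, write $x=x_n$ and $\xi=\mu(x)$. Then $|\langle\chi,\beta\rangle|\le2|\langle\chi,\xi\rangle|$ for all $\chi$, and so
$$\begin{aligned}
f(p)-f(x)&\le2\langle\beta-\xi,\beta\rangle=-2\langle\xi+\alpha,\beta\rangle=-\sum\langle\chi,\beta\rangle|x_\chi|^2\\
&\le\frac1{4\delta}\sum\langle\chi,\beta\rangle^2|x_\chi|^2\le\frac1{\delta}\sum\langle\chi,\xi\rangle^2|x_\chi|^2=\frac{|\nabla f(x)|^2}{4\delta}.
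\end{aligned}$$
This is a contradiction. ∎

Part (i) gives (1). By (ii), a half-trajectory on which $f$ is bounded is itself bounded, so Lemma 4(i) gives (2). Lemma 4(ii) then gives (4). It remains to prove (N).

### 4.3. An analytic equation for $S$

Fix $a<c<b$ with $c$ the only critical value in $[a,b]$. The set $L$ is the zero set of a $K$-invariant real polynomial $h_L\ge0$. To obtain it, average over $K$ the sum of the squared moduli of equations for $Z$, and add $(f-a)^2$.

**Proposition 6.** *$S$ is the zero set of a $K$-invariant analytic function $h_S\ge0$ on an invariant open subset of $V$.*

The idea is to take the least-squares error in the flow equation among exponentially convergent paths ending at a given point. The use of path spaces comes from the Perron–Irwin proof of the stable manifold theorem [Ir].

We use the analytic implicit function theorem [De, §15]. If an analytic map $\Psi(x,v)$ of Banach spaces vanishes at $(x_0,v_0)$ and $\partial_v\Psi$ is invertible there, then its zeros near that point form the graph of an analytic map $x\mapsto v$.

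*Proof.* Let $\mathcal H$ be the real Sobolev space $H^1((-\infty,0],V)$. It embeds continuously in the bounded continuous functions. To $(x,v)\in V\times\mathcal H$ associate
$$p=x-v(0),\qquad\gamma(t)=p+e^{\delta t}v(t),$$
so that $\gamma$ is a path from $\gamma(-\infty)=p$ to $\gamma(0)=x$. Put
$$F(x,v)=\Big(\nabla f(p),\ \ v'+\delta v+e^{-\delta t}\big(\nabla f(\gamma)-\nabla f(p)\big)\Big)\in V\times L^2 .$$
Expanding the polynomial $\nabla f$ about $p$ shows that $F$ is a continuous polynomial map. It is equivariant. It vanishes exactly when $p$ is critical and $\gamma'=-\nabla f(\gamma)$.

**Step 1: points of $S$ give a continuous family of zeros of $F$.** For $z\in S$ put
$$p_z=\Phi(z,c),\qquad v_z(t)=e^{-\delta t}\big(\phi_t(z)-p_z\big).$$
Fix $z_0\in S$. Apply Lemma 3(i) at $p_{z_0}$, with $O$ a bounded neighbourhood on which (4.2) holds. Choose $T\le0$ with $\phi_T(z_0)\in O'$. Then $\phi_t(z)\in O$ for all $t\le T$ and all $z\in S$ near $z_0$.

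For these $t$ and $z$, the positive function $g(t)=c-f(\phi_t(z))$ satisfies $g'=|\nabla f|^2\ge4\delta g$. Hence
$$g(t)\le(c-a)e^{4\delta(t-T)},\qquad|\phi_t(z)-p_z|\le\int_{-\infty}^t\frac{g'}{\sqrt{4\delta g}}=\sqrt{g(t)/\delta}.$$
Since $\nabla f$ is locally Lipschitz and vanishes at $p_z$, the velocity is also $O(e^{2\delta t})$. So $v_z$ and $v_z'$ are $O(e^{\delta t})$, locally uniformly in $z$. By Lemma 3(ii) they are continuous in $z$ for each $t$. Dominated convergence now shows that $z\mapsto v_z$ is a continuous map $S\to\mathcal H$. By construction $F(z,v_z)=0$.

**Step 2: the operator $D=\partial_vF(z,v_z)$ is bounded below.** Let $Q$ and $Q(t)$ be the Hessians of $f$ at $p_z$ and at $\phi_t(z)$. Then $Q(t)-Q=O(e^{2\delta t})$, and
$$Dw=\big(-Qw(0),\ \ w'+(\delta+Q)w+Jw\big),\qquad Jw=(Q(t)-Q)\big(w-e^{-\delta t}w(0)\big).$$
The operator $J:\mathcal H\to L^2$ is compact, by Rellich's theorem and the decay of $Q(t)-Q$.

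The operator $D$ is injective. If $Dw=0$, then $\zeta=e^{\delta t}w-w(0)$ satisfies $\zeta'+Q(t)\zeta=0$ and $\zeta(0)=0$. So $\zeta=0$, that is, $w=e^{-\delta t}w(0)$. This lies in $L^2$ only if $w=0$.

Expand (4.2) to second order along an eigenvector of $Q$ with eigenvalue $-\nu<0$. This gives $\nu^2\ge2\delta\nu$, so $\delta+Q$ is invertible. Since $Q$ is symmetric,
$$\|w'+(\delta+Q)w\|_{L^2}^2=\|w'\|_{L^2}^2+\|(\delta+Q)w\|_{L^2}^2+\langle(\delta+Q)w(0),w(0)\rangle.\tag{4.3}$$
Suppose that $\|w_n\|_{\mathcal H}=1$ and $Dw_n\to0$. A subsequence converges weakly, and its limit is $0$ by injectivity. Along it $Jw_n\to0$ and $w_n(0)\to0$. Then (4.3) gives $\|w_n\|_{\mathcal H}\to0$, a contradiction.

**Step 3: least squares.** The second $v$-derivative of $\|F\|^2$ at $(z,v_z)$ is $2D^*D$, which is invertible by Step 2. So near $(z,v_z)$ the solutions of $\partial_v\|F\|^2=0$ form the graph of an analytic germ $\psi_z$. For $z'\in S$ near $z$, Step 1 shows that $(z',v_{z'})$ is one of these solutions. Hence $\psi_z$ has germ $\psi_{z'}$ at $z'$.

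These germs glue. Call a ball $B(z,\rho)$ with $z\in S$ *good* if $\psi_z$ extends analytically to $B(z,3\rho)$ and has germ $\psi_{z'}$ at every $z'\in S\cap B(z,3\rho)$. Sufficiently small balls about each $z$ are good. If two good balls meet, the smaller lies in the triple of the larger. The two extensions then agree on the smaller ball, by the identity theorem.

We obtain an analytic map $\psi$ on the union $\Omega$ of all good balls, with $\psi(z)=v_z$ on $S$. The construction commutes with $K$, so $\Omega$ is invariant and $\psi$ is equivariant. Define
$$h_S(x)=\|F(x,\psi(x))\|^2+h_L(x)\quad\text{on}\quad\{x\in\Omega:\ f(x-\psi(x)(0))<b\}.$$
This domain contains $S$, and $h_S$ vanishes on $S$. Conversely, suppose $h_S(x)=0$. Then $x\in L$, and its backward trajectory converges to a critical point $p\in Z$ with $a\le f(p)<b$. So $p\in C$ and $x\in S$. ∎

### 4.4. Verification of (N)

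Apply Lemma 4(iii) to $h_L$ and $h_S$. We get equivariant retractions $\pi_L:N_L\to L$ and $\pi_S:N_S\to S$ of invariant open neighbourhoods in $V$.

Let $E$ be the set of $x\in L\cap N_S$ for which the segment from $x$ to $\pi_S(x)$ lies in $N_L$. It is an invariant open neighbourhood of $S$ in $L$. The homotopy
$$r(x,t)=\pi_L\big((1-t)x+t\,\pi_S(x)\big)$$
is equivariant and stationary on $S$, and it runs from the inclusion to a map into $S$. Together with $\sigma$ from (3.2), this gives (N). Theorem 2 now follows from Theorem 1. ∎
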